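\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\wt}{\widetilde}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\mult}{mult}

\title{Bounded negativity and Harbourne constants\\ for arrangements of curves of bounded degree}
\author{Claude}
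\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An effective form of the Bounded Negativity Conjecture, proposed by Pokora, Roulleau and Szemberg, predicts that a reduced plane curve has self-intersection at least $-4s$ after $s$ blow-ups. For transversal arrangements of smooth curves of degree $d$ they proved this with $4$ replaced by a constant growing like $\frac52d^2$. We show that the prediction holds up to an error $O(\sqrt s)$ for all reduced curves with components of bounded degree, on every smooth complex projective surface and with no condition on the singularities (Theorem A). For every $d\ge2$, the least Harbourne constant of a transversal arrangement of $\tau$ plane curves of degree $d$ tends to $-4$ as $\tau\to\infty$ (Theorem B). Without a bound on the degrees the prediction is false, even for curves with smooth components (Theorem C).

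\medskip\noindent\textbf{Mathematics Subject Classification.} 14C20, 14N20.
\end{abstract}

\section{Introduction}

This note is about how negative a reduced curve can become when points on it are blown up. All surfaces are complex. The background is the following problem.

\begin{conjecture}[Bounded negativity]
On each smooth projective surface the self-intersection numbers of reduced curves are bounded from below.
\end{conjecture}

Harbourne constants were introduced in \cite{BDH} to study all blow-ups of a surface at once. They measure the self-intersection of the strict transform $\wt D$ of a curve $D$ per point blown up. Most estimates for them concern the following curves.

\begin{definition}[Transversal arrangement]
A \emph{transversal arrangement} is a reduced divisor $D=\sum_{i=1}^\tau C_i$, with $\tau\ge2$, whose components are smooth and meet pairwise transversally. If $D\subset\PP^2$ and all $C_i$ have degree $d$, it is a \emph{$d$-arrangement}.
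\end{definition}

Blow up the $s$ singular points of a transversal arrangement on a surface $Y$, and put $\Delta(Y)=3c_2(Y)-K_Y^2$. Pokora, Roulleau and Szemberg \cite[Theorems A and B]{PRS} proved that
\[
\wt D^2\ge-\tfrac92s-\tfrac32\sum C_i^2-K_Y\cdot D-2\Delta(Y)
\qquad\text{and}\qquad
\wt D^2\ge-4s-\bigl(\tfrac52d^2-\tfrac92d\bigr)\tau .
\]
The first inequality holds if $\kappa(Y)\ge0$ and the $C_i$ are linearly equivalent to multiples of one divisor. The second holds for $d$-arrangements with $d\ge3$, $\tau\ge4$ and no point common to all components. Laface and Pokora \cite{LP} improved the first one to
\[
\wt D^2\ge-4s-\sum\bigl(2g(C_i)-2\bigr)-\Delta(Y).
\]
Once the components have genus at least $2$, each of these bounds loses a term proportional to $\tau$. Since $\tau$ can be of the same order as $s$, the resulting lower bounds for $\wt D^2/s$ are quadratic in the degree of the components, however large the arrangement is. Our main results, Theorems A and B, show that the true asymptotic constant is $-4$.

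\begin{theoremA}
Let $A$ be an ample divisor on a smooth projective surface $Y$. There is a constant $c=c(Y,A)$ with the following property. Let $D\subset Y$ be a reduced curve whose irreducible components $C$ satisfy $A\cdot C\le d$. Then for every sequence $X\to Y$ of $s\ge1$ blow-ups,
\[
\wt D^2\ \ge\ -4s-c\,d^6\sqrt s .
\]
\end{theoremA}

Nothing is assumed about the Kodaira dimension, the classes of the components, their singularities or the way they meet. The points may be infinitely near. The coefficient $4$ cannot be lowered on any surface, by Roulleau's configurations of cubics and their pull-backs \cite{Rou}. Those configurations are not transversal. For plane curves with ordinary singularities, the best value recorded in \cite{DHS} is the limit $-25/7$ found in \cite{PR}. The next result gives explicit constants in the plane and shows that $-4$ is also the exact limit for transversal arrangements.

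\begin{theoremB}
Let $H_{d,\tau}$ be the least value of $\wt D^2/s$ over all $d$-arrangements $D$ of $\tau$ curves, blown up at their $s$ singular points.
\begin{enumerate}
\item[\rm(i)] If $d\ge3$ and $\tau>800d^3$, then $H_{d,\tau}\ge-4\,(1-800d^3/\tau)^{-1}$.
\item[\rm(ii)] For every $d\ge2$ we have $\lim_{\tau\to\infty}H_{d,\tau}=-4$.
\end{enumerate}
\end{theoremB}

For components of bounded degree, Theorem A proves the following conjecture up to a term of lower order.

\begin{conjecture}[{\cite[Conjecture 1.4]{PRS}}]\label{conj:eff}
Every reduced curve $D\subset\PP^2$ satisfies $\wt D^2\ge-4s$ on the blow-up of any $s$ points.
\end{conjecture}

The restriction on the degrees turns out to be necessary.

\begin{theoremC}
\begin{enumerate}
\item[\rm(i)] For every $e=2^m$, $m\ge1$, there is a reduced plane curve $D$, made of $3e$ smooth conics and one smooth curve of degree $e$, which has $s=3e^2+3e$ singular points and satisfies
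\[
\wt D^2=-\tfrac{25}2e^2+24e
\]
on their blow-up. Thus $\wt D^2/s\to-25/6$, and Conjecture \ref{conj:eff} fails for $e\ge128$.
\item[\rm(ii)] There is an abelian surface carrying transversal arrangements with arbitrarily large $s$ and $\wt D^2=-\frac{25}6s$.
\end{enumerate}
\end{theoremC}

In particular the factor $d^6$ in Theorem A cannot be replaced by $o(d)$.

The strategy is to show that a configuration with $\wt D^2<-4s$ has only $O(\sqrt s)$ relevant components, so that the loss proportional to $\tau$ is harmless. The Hodge Index Theorem produces a gap in the possible multiplicities of points. After the few points above the gap are blown up, Langer's inequality \cite{Lan} shows that a configuration with too many components contains many fibres of one fibration. In that case a direct count gives $\wt D^2\ge-4s$. This dichotomy is modelled on Beck's theorem \cite{Beck}. For lines, results of Beck's type were derived from Langer's inequality in \cite{Lan,dZ}.

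\section{General preliminaries}

Let $\pi\colon X\to Y$ be a sequence of $s$ blow-ups and let $S$ be the set of its centres. For $P\in S$, let $E_P$ be the total transform of the exceptional curve, and let $m_P(C)=\wt C\cdot E_P$ be the multiplicity at $P$ of the strict transform of a curve $C\subset Y$. It does not increase when $P$ is replaced by a point infinitely near to $P$. For irreducible curves $C,C'$ we have
\begin{equation}\label{eq:noether}
\wt C\cdot\wt C'=C\cdot C'-\sum_{P\in S}m_P(C)m_P(C'),\qquad
\sum_{P\in S}m_P(C)\bigl(m_P(C)-1\bigr)\le2p_a(C).
\end{equation}
Also $\Delta(X)=\Delta(Y)+4s$. For a reduced divisor $D=\sum_{i=1}^\tau C_i$ we write $g_i$ for the geometric genus of $C_i$, and we put
\[
n_i=-\wt C_i^2,\qquad N=-\wt D^2 .
\]

\begin{definition}[Negative configuration]
The pair $(D,S)$ is a \emph{negative configuration} if the curves $\wt C_i$ are smooth and pairwise disjoint, and $n_i\ge1$ for all $i$. In this case $N=\sum n_i\ge\tau$.
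\end{definition}

\begin{definition}[Harbourne constants, \cite{PRS}]
For a transversal arrangement $D$, take $S=\Sing(D)$. Its \emph{Harbourne constant} is $h(D)=\wt D^2/s=-N/s$. We write $t_r$ for the number of its $r$-fold points. The \emph{degree $d$ Harbourne constant} of the plane is $H_d(\PP^2)=\inf_\tau H_{d,\tau}$.
\end{definition}

In a $d$-arrangement the curve $C_i$ carries exactly $d^2+n_i$ singular points of $D$, and $n_i\ge0$. If some $n_i$ vanishes, then all components pass through the same $d^2$ points and $h(D)=0$. Otherwise we have a negative configuration, and the Hodge Index Theorem gives
\begin{equation}\label{eq:tau<s}
\tau\le s,
\end{equation}
as in \cite[Lemma 4.3]{PRS}. For arrangements that are too small for Theorem B we prove the following in Section \ref{sec:plane}.

\begin{proposition}[Degree $d$ Harbourne constants]\label{prop:small}
Let $d\ge3$ and $g=\binom{d-1}2$. Then
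\[
-(1+\sqrt g)^2\le H_d(\PP^2)\le-4 .
\]
If no point of a $d$-arrangement $D$ lies on more than $\theta\tau$ components, where $\theta<2/3$, then, independently of $d$,
\[
h(D)\ge-\Bigl(\frac{4-4\theta}{2-3\theta}\Bigr)^2 .
\]
\end{proposition}

\begin{remark}
The first lower bound grows like $d^2/2$, against $5d^2/2$ in \cite[Corollary 2.4]{PRS}. We do not know whether $H_d(\PP^2)$ is bounded independently of $d$, or whether any transversal plane arrangement has $h<-4$. The curves in Theorem C(i) are not transversal, since they have $6e$ tacnodes. We also do not know whether the factor $\sqrt s$ in Theorem A is needed.
\end{remark}

\section{Bounded negativity and curves of bounded degree on arbitrary surfaces}

Theorem A will follow from an explicit statement for surfaces with $\kappa\ge0$. Throughout this section $A$ is ample and $a\ge1$ is a number such that, for all $i$ and $j$,
\begin{equation}\label{eq:a}
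\max\bigl\{(A\cdot C_i)^2,\ |C_i\cdot C_j|,\ |K_Y\cdot C_i|,\ 2p_a(C_i),\ \Delta(Y),\ c_2(Y),\ \rho(Y)\bigr\}\le a .
\end{equation}
Here $\rho$ denotes the Picard number.

\begin{theorem}\label{thm:explicit}
Let $\kappa(Y)\ge0$ and let $D$ be a reduced divisor satisfying \eqref{eq:a}. Then for every sequence of $s$ blow-ups,
\[
\wt D^2\ge-4s-18000\,a^3\sqrt{s+\rho(Y)} .
\]
\end{theorem}

We use two results from the literature.

\begin{theorem}[Langer]\label{thm:langer}
Let $B=\sum B_i$ be a reduced curve on a smooth projective surface $Z$, and let $g_i$ be the geometric genus of $B_i$. Let $\alpha>0$ be rational. Assume that $\alpha\mult_PB\le1$ for all $P$ and that $K_Z+\alpha B$ is $\Q$-effective. Then
\[
2\alpha K_Z\cdot B+\alpha^2B^2\le\Delta(Z)+3\alpha\sum_i(2g_i-2)+\tfrac34\alpha^2\sum_{P\in\Sing B}(\mult_PB)^2 .
\]
\end{theorem}

This is \cite[Theorem 0.3]{Lan} for the pair $(Z,\alpha B)$, which is log canonical by the condition on multiplicities. We have bounded the number of branches at a point by the multiplicity.

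\begin{theorem}[Totaro, Pereira; see {\cite[Theorem 2.1]{LPT}}]\label{thm:fibration}
Let three connected effective divisors on a projective manifold be pairwise disjoint and numerically proportional. Then there is a morphism with connected fibres onto a smooth curve which contracts each of them.
\end{theorem}

The first lemma is a standard consequence of Theorem \ref{thm:langer}. Compare \cite{LP} for $\alpha=1$, and \cite{Miy,Pok} for other weights.

\begin{lemma}\label{lem:basic}
Let $(D,S)$ be a negative configuration. Let $\alpha\in(0,1]$ be rational, with $K_X+\alpha\wt D$ $\Q$-effective. Then
\[
\alpha(2-\alpha)N\le4s+\Delta(Y)+\alpha\sum_i(2g_i-2).
\]
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:langer} to the smooth curve $\wt D\subset X$ and use $K_X\cdot\wt D=N+\sum(2g_i-2)$.
\end{proof}

The next lemma is the main step. It says that many curves of small negativity become almost disjoint after a bounded number of blow-ups.

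\begin{lemma}\label{lem:gap}
Let $(D,S)$ be a negative configuration satisfying \eqref{eq:a}, with every $K_X+\wt C_i$ $\Q$-effective. Let $J$ index $t$ components of the same $A$-degree. Let $n\ge1$ be a rational number with $t\ge8n$ and $n_i\le n$ for $i\in J$. Put
\[
k_P=\sum_{i\in J}m_P(C_i),\qquad S'=\{P\in S: k_P>2n\}.
\]
Then $\pi$ factors through the blow-up $Y'$ of $Y$ at $S'$, and the following hold.
\begin{enumerate}
\item[\rm(i)] $k_P\ge t-2n$ for all $P\in S'$, and $|S'|\le2a$.
\item[\rm(ii)] The strict transforms $C_i'\subset Y'$ satisfy $\sum_{i,j\in J,\ i\ne j}C_i'\cdot C_j'\le62\,ant$.
\end{enumerate}
\end{lemma}

\begin{proof}
The factorization exists because $k_P$ does not increase on passing to infinitely near points.

(i) Fix $P\in S$ and put
\[
\lambda_i=m_P(C_i)-\frac{k_P}t,\qquad \Lambda=\sum_{i\in J}\lambda_i^2,\qquad L=\sum_{i\in J}\lambda_i\wt C_i .
\]
Since $\sum\lambda_i=0$, we have $L\cdot\pi^*A=0$ and $L\cdot E_P=\Lambda$. The $\wt C_i$ are disjoint, so $-L^2\le n\Lambda$. The orthogonal complement of $\pi^*A$ is negative definite and contains $L$ and $E_P$. The Cauchy--Schwarz inequality therefore gives $\Lambda^2\le n\Lambda$. Hence
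\[
n\ \ge\ \Lambda\ =\ \sum_{i\in J}m_P(C_i)^2-\frac{k_P^2}t\ \ge\ \frac{k_P(t-k_P)}t .
\]
If $k_P\le t/2$ this gives $k_P\le2n$. Otherwise it gives $k_P\ge t-2n\ge\frac34t$. By \eqref{eq:noether},
\[
\sum_{P\in S}k_P^2=\Bigl(\sum_{i\in J}C_i\Bigr)^2+\sum_{i\in J}n_i\le at^2+nt\le\tfrac98at^2 ,
\]
and so $|S'|\le\frac{16}9\cdot\frac98a=2a$.

(ii) Let $B=\sum_{i\in J}C_i'$ and $\alpha=1/(2n)$. Every singular point of $B$ belongs to $S\setminus S'$, so it has multiplicity at most $2n$. Moreover
\[
\sum_{P\in\Sing B}(\mult_PB)^2\le\sum_{P\in S\setminus S'}k_P^2\le B^2+nt .
\]
The divisor $K_{Y'}+C_i'$ is the push-forward of $K_X+\wt C_i$. Therefore
\[
K_{Y'}+\alpha B=\frac1t\sum_{i\in J}(K_{Y'}+C_i')+\Bigl(\alpha-\frac1t\Bigr)B
\]
is $\Q$-effective. We also have $\Delta(Y')\le9a$ and $K_{Y'}\cdot B\ge\sum_{i\in J} K_Y\cdot C_i\ge-at$. Theorem \ref{thm:langer} yields
\[
\alpha^2B^2\le9a+5\alpha at+\tfrac34\alpha^2(B^2+nt),
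\]
that is, $B^2\le144an^2+40ant+3nt\le61ant$. Since $C_i'^2\ge-n$ for $i\in J$, the claim follows.
\end{proof}

\begin{proposition}\label{prop:few}
Let $\kappa(Y)\ge0$ and let $(D,S)$ be a negative configuration satisfying \eqref{eq:a}. If $N>4s$, then $\tau\le2000\,a^{3/2}\sqrt N$.
\end{proposition}

\begin{proof}
Assume that $\tau>2000a^{3/2}\sqrt N$. We show that $N\le4s$. Since $\tau\le N$, we have $N>2000a^3$. At most $\sqrt a$ degrees occur, so some degree is shared by $\tau_0>2000a\sqrt N$ components. Put $n=2N/\tau_0\ge2$, and let $J$ index those among them with $n_i\le n$. Then $t=|J|$ satisfies
\begin{equation}\label{eq:t}
t\ge\tau_0/2>1000a\sqrt N,\qquad t/n\ge\tau_0^2/(4N)>10^6a^2 .
\end{equation}
Let $Y'$ be the surface of Lemma \ref{lem:gap}. It has $\rho(Y')\le3a$ and $c_2(Y')\le3a$. We write $C_i'$ for the strict transform on $Y'$ of any component of $D$.

\smallskip
\emph{Step 1: a fibration.} By Lemma \ref{lem:gap}(ii), at least $t/2$ of the curves $C_i'$, $i\in J$, meet at most $124an$ of the other curves indexed by $J$. Among these we can choose greedily at least $t/(250an)\ge3a+3$ pairwise disjoint curves. The chosen curves of non-zero self-intersection have linearly independent classes, so at least three chosen curves have self-intersection $0$. These three are numerically proportional by the Hodge Index Theorem.

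By Theorem \ref{thm:fibration} and Zariski's lemma, they are supports of full fibres of a fibration $Y'\to T$ with connected fibres. Every curve disjoint from one of them is vertical. Hence at least $t-124an\ge t/2$ of the $C_i'$ are vertical.

\smallskip
\emph{Step 2: most vertical curves are smooth fibres.} The reducible fibres have at most $2\rho(Y')\le6a$ components in total. Let $r$ be the number of singular curves $C_i'$ that support a full fibre. We claim that $r\le5a$, and we may assume $r\ge2$.

Let $F$ be a general fibre and put $\nu=K_{Y'}\cdot F=-e(F)$, where $e(\cdot)$ is the topological Euler number. If the fibre $F_b=\mu C_i'$ is one of those $r$, then $0\le2p_a(C_i')-2=\nu/\mu$. As $C_i'$ is singular, $e(C_i')\ge3-2p_a(C_i')$, and so
\[
e(F_b)-e(F)\ge\nu-\bigl(2p_a(C_i')-2\bigr)+1\ge\max\{1,\ \nu-a+1\}.
\]
We have $c_2(Y')=e(T)e(F)+\sum_b\bigl(e(F_b)-e(F)\bigr)$, and all terms of the sum are non-negative \cite[III.11]{BHPV}. Hence $3a\ge-2\nu+2(\nu-a)+r$, which proves the claim.

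Let $V$ index those $C_i'$ that are smooth and support a full fibre. At most $11a$ vertical curves $C_i'$ are not of this kind, so $|V|\ge t/2-11a\ge t/4+a$.

\smallskip
\emph{Step 3: the count.} The curves indexed by $V$ are smooth and disjoint, with self-intersection $0$ on $Y'$. Each point of $S\setminus S'$ thus contributes at most $1$ to $\sum_{i\in V}n_i$, and this sum is at most $s$.

A horizontal curve $C_l'$ meets all the curves indexed by $V$, and the intersection points are blown up in $X$. By \eqref{eq:noether}, $n_l\ge|V|-a\ge t/4$. So there are at most $4N/t$ horizontal curves. By \eqref{eq:t}, the number $w$ of components outside $V$ satisfies
\[
w\le\frac{\sqrt N}{250a}+11a,\qquad\text{hence}\qquad 3aw^2\le\frac{6N}{250^2}+726a^3\le\frac N2 .
\]
Put $\ell_P=\sum_{l\notin V}m_P(C_l)$. By \eqref{eq:noether} and \eqref{eq:a}, we have $n_l\le2a+\sum_Pm_P(C_l)$ and $\sum_P\ell_P(\ell_P-1)\le aw^2$. Since $\ell_P\le1+\ell_P(\ell_P-1)$, we obtain
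\[
\sum_{l\notin V}n_l\le2aw+\sum_{P\in S}\ell_P\le s+3aw^2\le s+\frac N2 .
\]
Altogether $N\le2s+N/2$, that is, $N\le4s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Among the reduced subdivisors of $D$, including $0$, consider those whose strict transform has the least self-intersection. Replace $D$ by one of them with the fewest components. We may assume that $N>4s$. Removing a component increases the self-intersection, so
\[
2\,\wt C_i\cdot(\wt D-\wt C_i)<n_i\qquad\text{for all } i .
\]
The intersection matrix of the $\wt C_i$ is therefore strictly diagonally dominant, and $\tau\le\rho(X)=s+\rho(Y)$. Put $I=\sum_{i\ne j}\wt C_i\cdot\wt C_j$. Summing over $i$ gives $2I<\sum n_i=N+I$, so $I<N$.

Now blow up singular points of the strict transform until it is smooth. This gives a negative configuration, with invariants $\hat s$ and $\hat N$. An additional centre of multiplicity $k\ge2$ increases $N$ by $k^2\ge4$. With Lemma \ref{lem:basic} for $\alpha=1$ we get
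\begin{equation}\label{eq:excess}
0<N-4s\le\hat N-4\hat s\le a+a\tau\le2a\tau .
\end{equation}
In particular $N\le6a\rho(X)$. Summing over the additional centres gives $\sum k^2\le2\sum k(k-1)\le2(I+a\tau)$. Hence $\hat N\le3N+2a\tau\le20a\rho(X)$. Proposition \ref{prop:few} now gives $\tau\le9000a^2\sqrt{\rho(X)}$, and \eqref{eq:excess} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem A]
Fix $m$ such that $mA$ is very ample and $mA\pm K_Y$ are ample. Then $|K_Y\cdot C_i|\le md$, and $C_i^2\ge-2-md$ by adjunction. The Hodge Index Theorem gives $(C_i+C_j)^2\le4d^2$. Thus $|C_i\cdot C_j|$ and $p_a(C_i)$ are $O(d^2)$.

Let $\sigma\colon Y_1\to Y$ be the double cover branched along a smooth member of $|2mA|$ that is transversal to $D$ and avoids the points blown up. Then $K_{Y_1}=\sigma^*(K_Y+mA)$ is ample, and each $\sigma^*C_i$ is reduced and irreducible. The Chern and Betti numbers of $Y_1$ do not depend on the branch curve. So $(Y_1,\sigma^*A,\sigma^*D)$ satisfies \eqref{eq:a} with $a=c'd^2$, where $c'$ depends only on $(Y,A)$, and $\rho(Y_1)\le c'$.

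The surface $X\times_YY_1$ is obtained from $Y_1$ by $2s$ blow-ups, and on it the strict transform of $\sigma^*D$ has self-intersection $2\wt D^2$. Theorem \ref{thm:explicit} gives
\[
2\wt D^2\ge-8s-18000\,c'^3d^6\sqrt{2s+c'} . \qedhere
\]
\end{proof}

\section{Configurations of plane curves of degree $d$}\label{sec:plane}

Let $D$ be a $d$-arrangement with $d\ge3$ and $N>0$. Condition \eqref{eq:a} holds with $A$ a line and $a=d^2$. The divisors
\[
K_X+\wt C_i\sim(d-3)\pi^*A+\sum_{P\notin C_i}E_P
\]
are effective, so $K_X+\alpha\wt D$ is $\Q$-effective for rational $\alpha\ge1/\tau$. It follows that
\begin{equation}\label{eq:plane}
\alpha(2-\alpha)N\le4s+\alpha\,d(d-3)\tau\qquad\text{for all real }\alpha\in(0,1].
\end{equation}
Indeed, for $\alpha\ge1/\tau$ this is Lemma \ref{lem:basic} together with continuity. For $\alpha<1/\tau$ it follows from $N\le\tau s$.

Theorem B(i) is a consequence of the following sharper form of Proposition \ref{prop:few}.

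\begin{theorem}\label{thm:plane}
A $d$-arrangement with $d\ge3$ and $N>4s$ satisfies $\tau^2\le800\,dN$.
\end{theorem}

\begin{proof}
Assume that $\tau^2>800dN$. Put $n=2N/\tau$ and $J=\{i:n_i\le n\}$. Then $t=|J|\ge\tau/2>200dn$, and Lemma \ref{lem:gap} applies.

We count the quadruples $(i,j,l,P)$ with $i,j,l\in J$, $i\ne j$ and $P\in(C_i\cap C_j)\setminus C_l$. By part (i) of the lemma, at most $2n\cdot d^2t(t-1)$ of them have $P\in S'$. By part (ii), at most $t\cdot62d^2nt\le64d^2n\,t(t-1)$ of them have $P\notin S'$. So some pair $(i,j)$ occurs in at most $66d^2n$ quadruples. Consider the pencil spanned by $C_i$ and $C_j$.

Any set of at most $d-2$ points imposes independent conditions on forms of degree $d-3$. By the Cayley--Bacharach theorem \cite{EGH}, a curve of degree $d$ through all but at most $d-2$ of the $d^2$ base points therefore contains them all, and so belongs to the pencil. Thus each curve outside the pencil misses at least $d-1\ge\frac23d$ base points. It follows that at most $99dn$ of the curves indexed by $J$ lie outside the pencil. The number $u$ of components of $D$ in the pencil then satisfies $u-1\ge t/2\ge\tau/4$.

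Let $C_l$ be one of the remaining $w=\tau-u$ components, and suppose that it contains $b$ base points. It meets each of the $u$ members in $d^2-b$ further points, and all these points are distinct. Hence
\[
n_l\ge(u-1)(d^2-b)\ge d\tau/6 .
\]
This gives $dw\le6N/\tau$, and so $d^2w^2\le36N^2/\tau^2\le N/2$.

For a member of the pencil, $n_i$ is the number of singular points of $D$ on it other than the base points. So the members contribute at most $s$ to $N$. Let $\ell_P$ be the number of remaining components through $P$. These components contribute at most
\[
\sum_P\ell_P\le s+\sum_P\ell_P(\ell_P-1)\le s+d^2w^2 .
\]
Therefore $N\le2s+N/2$, which contradicts $N>4s$.
\end{proof}

\begin{proof}[Proof of Theorem B]
(i) We may assume that $N>4s$. By \eqref{eq:plane} with $\alpha=1$ and Theorem \ref{thm:plane},
\[
N-4s\le d^2\tau\le800d^3N/\tau ,
\]
which is the assertion.

(ii) Theorem A and \eqref{eq:tau<s} give $\liminf_\tau H_{d,\tau}\ge-4$ for every $d$. For the opposite inequality, first let $\tau=m^2/2$ with $m\ge4$ even. Lemma \ref{lem:cone} below provides quadratic forms $R_1,\dots,R_\tau\in\C[x,y]$ such that the curves $w=R_i(x,y)$ on the quadric cone $\PP(1,1,2)$ meet pairwise transversally, in $\tau$ double points and $\tau(\tau-2)/6$ quadruple points.

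In $\PP^2$ each form $R_i-R_j$ defines two distinct lines through $(0:0:1)$. Let $G$ be a general form of degree $d-2$, and let $B$ be the union of all these lines and the curve $G=0$. For a general form $F$ of degree $d$, each of the curves
\[
C_i:\quad F-R_i(x,y)\,G=0
\]
is smooth and meets $B$ transversally at smooth points of $B$. The scheme $C_i\cap C_j$ is cut out on $C_i$ by $(R_i-R_j)G$, so it is reduced. Hence the $C_i$ form a $d$-arrangement $D$.

The $d(d-2)$ points $F=G=0$ lie on all components. Away from $G=0$, a point lies on $C_i$ exactly when its image $(x:y:F/G)$ in the cone lies on $w=R_i$. Each multiple point on the cone thus gives $d$ points of the same multiplicity, on the corresponding line. Therefore $t_2=d\tau$, $t_4=d\tau(\tau-2)/6$ and $t_\tau=d(d-2)$, and
\[
h(D)=\frac{d^2\tau-\sum rt_r}{\sum t_r}=-\frac{4\tau(\tau-2)}{\tau^2+4\tau+6d-12}\ \longrightarrow\ -4 .
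\]
Any other large value of $\tau$ is reached by adding $O(\sqrt\tau)$ general curves of degree $d$. This changes $N$ and $s$ by $O(\tau^{3/2})$ and does not affect the limit. Adding at least one such curve also ensures that no point lies on all components, as assumed in \cite[Theorem B]{PRS}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
The upper bound follows from Theorem B(ii). For the lower bounds we may assume that $N>0$. By \eqref{eq:plane} and \eqref{eq:tau<s},
\[
\frac Ns\le\frac{4+2\alpha(g-1)}{\alpha(2-\alpha)} ,
\]
and for $\alpha=2/(1+\sqrt g)$ the right side equals $(1+\sqrt g)^2$.

If all multiplicities are at most $\theta\tau$, then
\[
d^2\tau(\tau-1)=\sum r(r-1)t_r\le\theta(\tau-1)\sum rt_r=\theta(\tau-1)(N+d^2\tau).
\]
So $d^2\tau\le\theta N/(1-\theta)$. With $\alpha=(2-3\theta)/(2-2\theta)$, inequality \eqref{eq:plane} gives $\alpha^2N\le4s$.
\end{proof}

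It remains to construct the curves on the cone. We start from Hirzebruch's four elliptic curves \cite{Hir84}, which also underlie the cubics in \cite{Rou}, and divide by a reflection group. Quotients of abelian surfaces by such groups were studied in \cite{KTY}. We verify what we need directly.

\begin{lemma}\label{lem:cone}
Let $m$ be even and $\tau=m^2/2$. On the quadric cone there are $\tau$ plane sections, avoiding the vertex, which form a transversal arrangement with $t_2=\tau$, $t_4=\tau(\tau-2)/6$ and no other singular points.
\end{lemma}

\begin{proof}
In the quaternions $\mathbb H$ put $\omega=(-1+\bi+\bj+\bk)/2$, and let $\C=\mathbb R[\omega]$ act by right multiplication. The Hurwitz order is $\mathcal O=\Z[\omega]\oplus\bi\Z[\omega]$, so $Z=\mathbb H/\mathcal O$ is a product of two elliptic curves. For $q\in\{1,\bi,\bj,\bk\}$ let $\Gamma_q\subset Z$ be the image of $q\C$. The curves $\Gamma_1$ and $\Gamma_{\bi}$ are the two factors. Using left multiplication by units, we see that $\Gamma_q\cdot\Gamma_{q'}=1$ whenever $q\ne q'$.

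The unit group $\mathcal G=\mathcal O^\times=Q_8\rtimes\langle\omega\rangle$ has order $24$. Let $\chi\colon\mathcal G\to\langle\omega\rangle$ be the projection, and let $\gamma\in\mathcal G$ act on $Z$ by $x\mapsto\gamma x\chi(\gamma)$. This action is faithful and holomorphic. It permutes the $\Gamma_q$ transitively, and the stabilizer of $\Gamma_1$ is $\langle-1,\omega\rangle$. The element $\omega$ acts as $\omega^2$ on $\C$ and trivially on $\C^\perp$. So it is a reflection, it preserves every translate of $\Gamma_1$, and it permutes the other three $\Gamma_q$ cyclically.

\smallskip
\emph{The quotient.} The only involution of $\mathcal G$ is $-1$. Hence a point outside $Z[2]$ has a stabilizer that is trivial or generated by a reflection of order $3$. The twelve points $\gamma/2$, $\gamma\in\mathcal G$, form one orbit with stabilizer $\{\pm1\}$. The other points of $Z[2]$ are
\[
0,\qquad(\bj-\bk)/2,\qquad(\bk-\bi)/2,\qquad(\bi-\bj)/2 .
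\]
They are fixed by $Q_8$ and by $\omega$, hence by $\mathcal G$, which is generated by its reflections. By the Chevalley--Shephard--Todd theorem, $\Sigma=Z/\mathcal G$ has exactly one singular point, of type $A_1$.

Since $Q_8$ acts irreducibly on $\C^2$, the surface $\Sigma$ has Picard number $1$. The pull-back of $-K_\Sigma$ is the non-zero ramification divisor, so $-K_\Sigma$ is ample. The minimal resolution of $\Sigma$ is therefore a rational surface of Picard number $2$ with a $(-2)$-curve. So it is $\mathbb F_2$, and $\Sigma$ is the quadric cone.

\smallskip
\emph{The curves.} Let $v=(\bj-\bk)/2$, and let $\mathcal H$ be the preimage of $\bigcup_q(\Gamma_q+v)$ under multiplication by $m$. It is $\mathcal G$-invariant, it consists of $4m^2$ translates of the $\Gamma_q$, and its singularities are $m^4$ ordinary quadruple points. The points of order $2$ on $\Gamma_q$ have the form $\gamma/2$, so $v\notin\Gamma_q$. As $m$ is even, $\mathcal H$ misses $Z[2]$. In particular $-1$ preserves no component of $\mathcal H$.

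Each component therefore has an orbit of eight curves, two in each direction, none of them fixed pointwise by a reflection. Their sum has self-intersection $48$. Its image in $\Sigma$ has self-intersection $48/24=2$ and avoids the vertex, so it is a smooth plane section. We obtain $\tau=m^2/2$ such sections.

Their intersection points are images of singular points of $\mathcal H$. A singular point with trivial stabilizer maps to an ordinary quadruple point. At one with stabilizer of order $3$, the quotient map is $(\xi,\zeta)\mapsto(\xi,\eta)=(\xi,\zeta^3)$ in linear coordinates. The four branches map to $\xi=0$ and $\eta=\mathrm{const}\cdot\xi^3$, which form a node. Finally $24t_4+8t_2=m^4=4\tau^2$, and counting pairs gives $6t_4+t_2=\tau(\tau-1)$. These two equations yield the stated values.
\end{proof}

\section{Configurations with Harbourne constant below $-4$}

For Theorem C we pull back three conics and a line under the iterates of
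\[
\psi(x:y:z)=(y^2+z^2-x^2\ :\ z^2+x^2-y^2\ :\ x^2+y^2-z^2).
\]
Up to a change of coordinates, this is the critically finite map studied by Ueda \cite{Ueda}. Ramified pull-backs were used to lower Harbourne constants in \cite{PR}.

The map $\psi$ has degree $4$, commutes with permutations of the coordinates, and is ramified along the triangle $\Theta=\{xyz=0\}$. Let $M$ be the union of the six lines $x=\pm y$, $y=\pm z$, $z=\pm x$. Its singular points are the three coordinate vertices and the four points $(1:\pm1:\pm1)$. From
\[
\psi^*(y+z)=2x^2,\qquad\psi^*(y-z)=2(z^2-y^2)
\]
we get $\psi^{-1}(M)=M\cup\Theta$. Each of the lines $y=\pm z$ is mapped onto $y=z$ with degree $2$, and similarly for the other two pairs.

\begin{lemma}\label{lem:local}
Let $P=\psi^m(P')\notin\Sing M$. If $P\in M$ and $P'\notin M$, then near $P'$ the map $\psi^m$ is a double cover branched along $M$. Otherwise $\psi^m$ is \'etale at $P'$.
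\end{lemma}

\begin{proof}
The set $\Sing(M\cup\Theta)$ consists of $\Sing M$ and the six points obtained from $(1:\pm1:0)$ by permuting coordinates. The map $\psi$ sends it into $\Sing M$. So the points $P',\psi(P'),\dots,\psi^{m-1}(P')$ avoid it. Since $\psi^{-1}(M)=M\cup\Theta$, at most one of them lies on $\Theta$, and one does exactly when $P\in M$ and $P'\notin M$. At a smooth point of $\Theta$ the map $\psi$ is simply ramified over a line of $M$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $D_0$ be the union of the line $\ell\colon x+y+z=0$ and the conics
\[
x^2=y^2+z^2,\qquad y^2=z^2+x^2,\qquad z^2=x^2+y^2 .
\]
It avoids $\Sing M$. Its singular points are the six points obtained from $(1:\pm1:0)$ by permuting coordinates, one on each line of $M$. The three points of type $(1:-1:0)$ lie on $\ell$, and the other three do not.

Near $(1:\pm1:0)$ put $x=1$, $\xi=z$ and $\eta=1-y^2$. Then $M$ is given by $\eta=0$, and the two conics through the point are $\eta=\pm\xi^2$. At $(1:-1:0)$ the line $\ell$ is $\eta=-2\xi-\xi^2$. Substituting $\eta=\zeta^2$, we see that a double cover branched along $M$ turns a point of type $(1:1:0)$ into an ordinary quadruple point, and a point of type $(1:-1:0)$ into an ordinary quintuple point.

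(i) Let $e=2^m$ and $D=(\psi^m)^*D_0$. By Lemma \ref{lem:local}, this is a reduced curve of degree $7e$, singular only over $\Sing D_0$. The line $\ell$ is transversal to $M$, so its preimage is a smooth curve of degree $e$. To see that the rest of $D$ splits into conics, put
\[
q_\lambda=y^2+z^2+2\lambda yz-(1-\lambda^2)x^2 .
\]
This defines a smooth conic for $\lambda\ne\pm1$. For such $\lambda$ and $\mu^2=2/(1-\lambda)$ we have $\mu\ne\pm1$ and
\[
\psi^*q_\lambda=\bigl((1+\lambda)x^2+(1-\lambda)(y^2+z^2)\bigr)^2-8(1-\lambda)y^2z^2=(1-\lambda)^2q_\mu q_{-\mu}.
\]
Starting from $\lambda=0$ and using the symmetry, we find that each conic of $D_0$ pulls back to $e$ smooth conics.

The map $\psi^m$ has degree $e^2$. The points of type $(1:-1:0)$ do not lie in $\psi(M)$, so each has $e^2/2$ preimages, all ramified. The point $(1:1:0)$ has $2e$ unramified preimages, $e$ on each of the lines $x=\pm y$, and $e^2/2-e$ ramified ones. Hence $D$ has
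\[
\tfrac32e^2\ \text{quintuple points},\qquad\tfrac32e^2-3e\ \text{quadruple points},\qquad6e\ \text{tacnodes}.
\]
Thus $s=3e^2+3e$ and
\[
\wt D^2=49e^2-25\cdot\tfrac32e^2-16\bigl(\tfrac32e^2-3e\bigr)-4\cdot6e=-\tfrac{25}2e^2+24e .
\]
This is less than $-4s$ exactly when $e>72$.

(ii) Let $W\to\PP^2$ be Hirzebruch's $(\Z/2\Z)^5$-cover branched along $M$ \cite{Hir83}. It is a complete intersection of three quadrics in $\PP^5$. Its singularities are four nodes over each of the four triple points of $M$. So $W$ is a K3 surface with sixteen nodes, and by Nikulin's theorem \cite{Nik} it equals $Z/\{\pm1\}$ for an abelian surface $Z$. The composite $p\colon Z\to\PP^2$ has degree $64$. It is \'etale over $\PP^2\setminus M$ and simply ramified at all points over $M\setminus\Sing M$.

Consequently $p^*\ell$ is smooth, and the singularities of $p^*D_0$ are $96$ ordinary quadruple points and $96$ ordinary quintuple points. Each conic of $D_0$ is tangent to four lines of $M$ and meets the other two transversally, in four points. The normalization of any component of its preimage is ramified with index $2$ at all points over these four, and nowhere else. It therefore has genus $1$. A curve of geometric genus $1$ on an abelian surface is smooth, so $p^*D_0$ is a transversal arrangement. Its Harbourne constant is
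\[
h(p^*D_0)=\frac{64\cdot49-96\cdot16-96\cdot25}{192}=-\frac{25}6 .
\]
Pulling back under multiplication by an integer on $Z$ preserves $h$ and makes $s$ arbitrarily large.
\end{proof}

\end{document}
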